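# Spherical Eisenstein sheaves of curves and Jordan types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple spherical Eisenstein sheaves on the stacks of coherent sheaves over a smooth projective curve of any genus, over $\overline{\mathbb F}_q$ or $\mathbb C$. Those of class $\alpha$ are indexed by the multisets of nonzero classes of sheaves with sum $\alpha$. We prove that the characteristic cycle map is a unitriangular isomorphism onto the group of cycles spanned by the components of the global nilpotent cone. We also obtain a monomial basis of the completed spherical Hall algebra.

## 0. Introduction

Let $X$ be a smooth projective curve of genus $g$. Applying Laumon's induction functors [L2] to constant sheaves in rank at most one produces sets $\mathcal P^\alpha$ of simple perverse sheaves on the stacks $Coh^\alpha$ of coherent sheaves. These *spherical Eisenstein sheaves* are the analogues for curves of Lusztig's sheaves for quivers. Kashiwara and Saito [KS] matched the latter with the irreducible components of a nilpotent variety. For curves, the corresponding space is the global nilpotent cone [L1].

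For $g\le1$, Schiffmann described $\mathcal P^\alpha$ using the classification of vector bundles [S1, S2]. Hennecart [Hen] proved that the characteristic cycle map is a unitriangular isomorphism for complex elliptic curves. For $g>1$, Schiffmann showed that $\mathcal P^\alpha$ contains the IC sheaves of all Harder–Narasimhan (HN) strata, and that it contains further sheaves of Brill–Noether type [S3]. The strongest results in arbitrary genus are due to Yuan. Using the restricted geometric Langlands correspondence, he proved that the Frobenius traces form a topological basis of the spherical Hall algebra [Y, Theorem A]. For complex curves, and assuming his Conjecture 4.20, he proved that the characteristic cycle map is an isomorphism of bialgebras [Y, Theorem B].

In this paper we determine $\mathcal P^\alpha$ completely, for every curve over $\overline{\mathbb F}_q$ or $\mathbb C$ and with no conjectural input.

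* **Classification** (Theorem 4.1). The elements $P_\lambda$ of $\mathcal P^\alpha$ are indexed by Jordan types $\lambda$, or equivalently by multisets of nonzero classes with sum $\alpha$. Every Lusztig sheaf has an explicit leading constituent, of multiplicity one.
* **Characteristic cycles** (Theorem 5.1). The cycle $CC(P_\lambda)$ is the component of the nilpotent cone of Jordan type $\lambda$ plus higher components, and $CC$ is bijective on completed Grothendieck groups. This extends Hennecart's theorem to all genera and to positive characteristic. It makes the bijectivity in [Y, Theorem B] unconditional; we do not discuss the bialgebra structure.
* **Monomial basis** (Theorem 6.1). If the curve has a rational point, explicit products of constant functions form a topological basis of the completed spherical Hall algebra. This also gives a proof of Yuan's basis theorem that avoids the Langlands correspondence.

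The proof has two main steps. In Section 2 we show that a Lusztig sheaf has at most one constituent not occurring in a higher one. This adapts the triangular factorization of Beilinson, Lusztig and MacPherson [BLM], using a stratification of pairs of flags that appears in [MM] for torsion sheaves and in [SY] for $\mathbb P^1$. In Section 3 we prove a functional equation that reorders Lusztig sheaves. It rests on a version of Feigin's homomorphism to a quantum torus, on difference operators like those of [GKLO], and on an analysis of poles in the spirit of [GKV]. The components of the nilpotent cone were described by Bozec [Bo], and the partial order on them comes from [SaS].

## 1. Lusztig sheaves and Jordan types

**1.1.** Let $k$ be $\overline{\mathbb F}_q$ or $\mathbb C$, and let $X$ be a smooth connected projective curve of genus $g\ge0$ over $k$. In the first case we fix a model $X_0$ over $\mathbb F_q$. Coefficients are in $\overline{\mathbb Q}_l\simeq\mathbb C$. Let $\omega$ be the canonical bundle and $\kappa=2g-2$.

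Order $\mathbb Z^2$ lexicographically. The classes $[E]=(\operatorname{rk}E,\deg E)$ of coherent sheaves form the monoid $\Gamma$ of elements $\ge0$. Put $(r,d)(n)=(r,d+nr)$. The Euler form is
$$\langle(r,d),(r',d')\rangle=(1-g)rr'+rd'-r'd.$$

Fix $\alpha=(r,d)\in\Gamma$. The stack $Coh^\alpha$ is smooth and irreducible of dimension $-\langle\alpha,\alpha\rangle$. For $m\in\mathbb Z$, the sheaves with all HN slopes $\ge m$ form an open substack, which is the quotient of a smooth variety by some $GL_N$. These substacks exhaust $Coh^\alpha$, and $U$ always denotes one of them. Subsheaves of a sheaf in $U$ have degree at most $B=d+|m|r$.

**1.2.** A *composition* of $\alpha$ is a sequence $c=(c_1,\dots,c_s)$ in $\Gamma$ with sum $\alpha$. We ignore trailing zeros. Write $c\trianglelefteq c'$ if $c_1+\dots+c_i\le c'_1+\dots+c'_i$ for all $i$.

Let $Y_c$ be the stack of flags $0=F_0\subset\dots\subset F_s=E$ with $[F_i/F_{i-1}]=c_i$. It is smooth and irreducible, and $p_c:Y_c\to Coh^\alpha$ is representable and proper. The *Lusztig sheaf*
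$$L_c=p_{c*}\overline{\mathbb Q}_l[\dim Y_c]$$
is self-dual, and semisimple on each $U$. The *multiplicity* of a simple perverse sheaf $P$ in $L_c$ is the number of shifts of $P$ in a decomposition over any $U$ meeting its support. If it is nonzero, we say that $P$ *occurs* in $L_c$.

By definition, $\mathcal P^\alpha$ consists of the sheaves occurring in some $L_c$ whose entries have rank $\le1$. The restriction on ranks can be dropped, because the constant sheaf on $Coh^\beta$ lies in $\mathcal P^\beta$. This is [S3, Proposition 5.2], whose argument applies in any genus and over $\mathbb C$.

Over a finite field, $N_c(E)$ denotes the number of flags of type $c$ in $E$. We twist $L_c$ to have weight zero, so that its trace function is $\pm q^{-\dim Y_c/2}N_c$.

**1.3.** For $c_i=(r_i,d_i)$ put $\tilde c_i=(r_i,\tilde d_i)$, where
$$\tilde d_i=d_i+(g-1)\Big(\sum_{j>i}\min(r_i,r_j)-\sum_{j<i}\min(r_i,r_j)\Big).$$
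The map $c\mapsto\tilde c$ is a bijection on compositions of $\alpha$, and $\tilde c_{i+1}\le\tilde c_i$ if and only if $c_{i+1}\le c_i(\kappa)$. If this holds for all $i$, we call $c$ a *Jordan type*. The set $J(\alpha)$ of Jordan types is thus in bijection with the multisets of nonzero elements of $\Gamma$ with sum $\alpha$.

We order $J(\alpha)$ totally: first compare the sequences of ranks lexicographically, then the sequences of degrees.

A *rearrangement* of $c$ is a composition obtained by permuting the entries of $\tilde c$. Let $c^+$ be the unique rearrangement that is a Jordan type. For $\lambda\in J(\alpha)$, fix a rearrangement $w(\lambda)$ in which the torsion entries come first and the slopes $\tilde d_i/r_i$ then decrease weakly.

**Lemma 1.1.**

1. *If $c_{i+1}>c_i(\kappa)$, exchanging $\tilde c_i$ and $\tilde c_{i+1}$ gives a composition $s_ic\triangleright c$, in which $(c_i,c_{i+1})$ is replaced by $(c_i+c_{i+1}-c_i(\kappa),\,c_i(\kappa))$.*
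2. *Suppose $c_{i+1}\le c_i(\kappa)$, and let $c'$ be the composition obtained by replacing $(c_i,c_{i+1})$ by $(c_i+\delta,c_{i+1}-\delta)$ with $\delta>0$. Then $c'^+>c^+$.*
3. *If $\lambda\in J(\alpha)$ and $\lambda\triangleleft c$, then $\lambda<c^+$.*
4. *Among compositions of fixed length whose partial sums have degree $\le B$, there is no infinite increasing chain for $\triangleleft$. The same holds for Jordan types of any length and $<$.*
5. *The set $J_U$ of those $\lambda$ for which the partial sums of $w(\lambda)$ have degree $\le B$ is finite. It depends only on $\alpha,m,g$.*

*Proof.* (1) is a direct computation. It gives $c\trianglelefteq c^+$, hence (3).

For (2), if $\delta$ has positive rank, the sorted sequence of ranks increases. Otherwise the ranks are unchanged, and the entries $\tilde c_i\ge\tilde c_{i+1}$ become $\tilde c_i+\delta$ and $\tilde c_{i+1}-\delta$.

For (4), the classes of rank $\le r$ and degree $\le B$ contain no infinite increasing chain. In a chain of Jordan types the ranks stabilize, and then the entries of positive rank stabilize one after another. The remaining entries form a partition of a fixed integer.

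For (5), the total degree of the torsion entries is at most $B$. The first finite slope is bounded above, hence so are all the others, and the total degree is fixed. ∎

## 2. Pairs of flags

**2.1.** In this section $k=\overline{\mathbb F}_q$, and we prove the following.

**Proposition 2.1.** *For any composition $c$, at most one simple perverse sheaf occurs in $L_c$ and in no $L_{c'}$ with $c'\triangleright c$. If there is one, its multiplicity is one.*

Put $Z(c,c')=Y_c\times_{Coh^\alpha}Y_{c'}$. The *position* of a pair $(F,F')$ of flags in $E$ is the matrix $\gamma_{ij}=[F_i+F'_j]$. Let $Z_\gamma$ be the locally closed substack where the sheaves $E/(F_i+F'_j)$ are flat and the position is $\gamma$. By semicontinuity of Hilbert polynomials, the locus $Z_{\le\gamma}$ where $[F_i+F'_j]\le\gamma_{ij}$ for all $i,j$ is closed. Only finitely many positions occur over $U$.

For $u=(i,j)$ put
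$$G_u=(F_i\cap F'_j)/(F_{i-1}\cap F'_j+F_i\cap F'_{j-1}).$$
This sheaf is flat over $Z_\gamma$, and its class $a_u$ is determined by $\gamma$. We give the pairs $u$ the product order.

**Lemma 2.2.** *The stack $Z_\gamma$ is smooth and irreducible of dimension $-\sum_{u'\le u}\langle a_u,a_{u'}\rangle$. Its cohomology is generated by the Künneth components of the Chern characters of the universal sheaves $F_i+F'_j$.*

*Proof.* For a lower set $I$ of pairs put $E_I=\sum_{(i,j)\in I}F_i\cap F'_j$. Two flags generate a distributive lattice. So if $u$ is maximal in $I$, then $E_I$ is obtained from $E_{I\setminus u}$ by pushing out an extension of $G_u$ by $E_{\{u'<u\}}$, and this extension is arbitrary. Coherent sheaves on $X$ form a hereditary category, so $Z_\gamma\to\prod_uCoh^{a_u}$ is an iterated vector bundle stack of the stated total dimension.

By [Hei], $H^*(Coh^\beta)$ is generated by the Künneth components of the Chern character of the universal sheaf, for every $\beta\in\Gamma$. In $K$-theory, each $G_u$ is a combination of the $F_i+F'_j$. ∎

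**2.2.** Let $\gamma$ be a position for $(c,c)$. To a pair $(F,F')\in Z_\gamma$ attach the flag $F''_i=F_i+F'_i$. Its type $c''$ has partial sums $\gamma_{ii}$, so $c''\triangleright c$ unless $F=F'$. The positions of $(F,F'')$ and $(F'',F')$ are
$$\beta_{ij}=\gamma_{\max(i,j),j},\qquad\beta'_{ij}=\gamma_{i,\max(i,j)}.$$

**Lemma 2.3.** *Forgetting the middle flag maps $Z_{\le\beta}\times_{Y_{c''}}Z_{\le\beta'}$ into $Z_{\le\gamma}$. The reduced preimage of $Z_\gamma$ lies in $Z_\beta\times Z_{\beta'}$ and maps isomorphically onto $Z_\gamma$. Moreover*
$$\dim Z_\gamma=\dim Z_\beta+\dim Z_{\beta'}-\dim Y_{c''}.$$

*Proof.* Take a point $(F,F'',F')$ of the fibre product. The diagonal inequalities give $F_i,F'_i\subset F''_i$. Hence $[F_i+F'_j]\le[F_i+F''_j]\le\gamma_{ij}$ for $j\le i$, and symmetrically for $i\le j$. If $(F,F')$ has position $\gamma$, comparing classes gives $F''_i=F_i+F'_i$. This formula defines a section over $Z_\gamma$, which proves the first two claims.

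The $n$-th graded piece of $F''$ has class $\sum_{\min u=n}a_u$. So the dimensions of $Z_\gamma$, $Z_\beta$, $Z_{\beta'}$ and $Y_{c''}$ are the sums of $-\langle a_u,a_{u'}\rangle$ over the pairs $u=(i,j)$, $u'=(i',j')$ satisfying, respectively,
$$i'\le i,\ j'\le j;\qquad i'\le i,\ (*);\qquad j'\le j,\ (*);\qquad(*).$$
Here $(*)$ is the condition $\min u'\le\min u$. It implies at least one of $i'\le i$ and $j'\le j$, and it follows from the two together. Inclusion–exclusion gives the formula. ∎

*Proof of Proposition 2.1.* We restrict everything to $U$. The Borel–Moore homology $H_j(Z)$ of a quotient stack of finite type has weights $\ge-j$. Call its part of weight $-j$ *pure*. By the long exact sequence, restriction to an open substack is surjective on pure parts, and its kernel comes from the pure part of the complement.

We identify $\operatorname{Ext}^*(L_c,L_{c'})$ with $H_*(Z(c,c'))$, so that composition becomes convolution [CG, §8.6]. The pure part of $\operatorname{Ext}^i$ is then its part of weight $i$.

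We claim that every pure element of $\operatorname{Ext}^*(L_c,L_c)$ is the sum of a class supported on the diagonal and of composites through sheaves $L_{c''}$ with $c''\triangleright c$. We prove this for classes supported on $Z_{\le\gamma}$ by induction on $\gamma$. The smallest stratum is the diagonal, so let $\gamma$ be another position.

In each degree, the cohomology of the whole stack $Z_\gamma$ is computed on an open substack of finite type. It therefore surjects onto the pure part of the cohomology of $Z_\gamma|_U$. On $Z_\gamma$, each sheaf $F_i+F'_j$ equals $F_i+F''_j$ or $F''_i+F'_j$. By Lemma 2.2, the pure part of $H_*(Z_\gamma|_U)$ is thus spanned by the classes $(y\cup y')\cap[Z_\gamma]$, with $y,y'$ pure classes coming from $Z_\beta,Z_{\beta'}$.

Extend $y\cap[Z_\beta]$ and $y'\cap[Z_{\beta'}]$ to pure classes on $Z_{\le\beta}$ and $Z_{\le\beta'}$. By Lemma 2.3, their convolution is supported on $Z_{\le\gamma}$, and over $Z_\gamma$ the intersection has the expected dimension. So the convolution restricts to a positive multiple of $(y\cup y')\cap[Z_\gamma]$. Subtracting such convolutions reduces us to lower strata, and the claim follows.

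Now write $L_c=\bigoplus P\otimes V_P$, with $V_P$ graded. Call $P$ *new* if it occurs in no $L_{c'}$ with $c'\triangleright c$. The action on perverse cohomology gives a graded surjection
$$\operatorname{Ext}^*(L_c,L_c)\longrightarrow\bigoplus_{P\text{ new}}\operatorname{End}(V_P).$$
The target is pure of weight $i$ in degree $i$, so the pure part already surjects. Composites through higher Lusztig sheaves map to zero. By the claim, the degree zero part of the target is a quotient of $H^0(Y_c|_U)$, which has dimension at most one. Hence $\sum_{P\text{ new}}\dim V_P\le1$. This holds for every $U$. ∎

## 3. A functional equation

**3.1.** We keep $k=\overline{\mathbb F}_q$. The goal of this section is the following.

**Proposition 3.1.** *Assume $c_{i+1}>c_i(\kappa)$, and let $P$ be a simple perverse sheaf. Either $P$ has the same multiplicity in $L_c$ and $L_{s_ic}$, or $P$ occurs in some $L_{c'}$, where $c'\triangleright c$ has the same length as $c$ and $c'^+>c^+$.*

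A *measure* is a finite linear combination of isomorphism classes of coherent sheaves on $X_0$. We extend $N_c$ linearly to measures. Let $Q*F$ be the average over $\operatorname{Ext}^1(Q,F)$ of the middle terms of the extensions. The multiplicativity of Green's coproduct [Gr], applied to $N_c$, reads
$$N_c(Q*F)=\sum_{c'+c''=c}q^{\sum_{i<j}\langle c'_i,c''_j\rangle}N_{c'}(Q)N_{c''}(F).\tag{3.1}$$
Fix $s$, and multiply symbols $\mathbf e^c$, for $c\in(\mathbb Z^2)^s$, by the rule $\mathbf e^{c'}\mathbf e^{c''}=q^{\sum_{i<j}\langle c'_i,c''_j\rangle}\mathbf e^{c'+c''}$. By (3.1), the formal series
$$\Phi(M)=\sum_{c\in\Gamma^s}N_c(M)\,\mathbf e^c$$
is multiplicative in the measure $M$.

Let $x_i$ and $D_i$ be the symbols with single nonzero entry $(0,1)$, respectively $(1,0)$, in place $i$. The $x_i$ commute with each other, $D_i$ commutes with $x_i$, and
$$D_ix_j=qx_jD_i\quad(i\ne j),\qquad D_iD_j=q^{1-g}D_jD_i\quad(i<j).$$
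We write $q^*$ for a power of $q$ whose exponent depends only on $g$ and the classes involved. Thus $\mathbf e^c=q^*\prod x_i^{d_i}\prod D_i^{r_i}$.

The zeta function of $X_0$ is
$$\zeta(t)=\frac{P_X(t)}{(1-t)(1-qt)},\qquad P_X(t)=\prod_{i=1}^g(1-\sigma_it)(1-qt/\sigma_i),\qquad|\sigma_i|=q^{1/2}.$$
For a line bundle $\mathcal L$ of degree $n$, counting effective divisors gives
$$\Phi(\mathcal L)=\sum_ix_i^n\prod_{j>i}\zeta(x_j/x_i)\,D_i.\tag{3.2}$$
For a torsion sheaf $T$, the series $\Phi(T)$ is a polynomial in the $x_i$.

**3.2.** For the rest of the section take $s=2$, and put $t=x_2/x_1$. The polynomial $\Phi(T)$ is symmetric, since $T\simeq\mathcal Ext^1(T,\mathcal O)$. Put $\Delta_n=x_1^{n-\kappa}x_2^nD_1D_2$.

**Lemma 3.2.** *Every $\Phi(E)$ lies in the algebra generated by the $\Phi(\mathcal L)$, the $\Phi(T)$ and the $\Delta_n$.*

*Proof.* We use induction on the rank. For $V$ locally free, $\Phi(V\oplus T)=\Phi(V)\Phi(T)$. So we may assume that $E$ is a bundle of rank $\ge2$. Choose a line subbundle $F$, of degree $n$, and put $Q=E/F$.

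Fix a nontrivial additive character $\psi$. For $\varphi\in\operatorname{Hom}(F,Q\otimes\omega)=\operatorname{Ext}^1(Q,F)^*$, let $\widehat\Phi(\varphi)$ be the average of $\psi(\varphi(\xi))\Phi(E_\xi)$ over $\xi\in\operatorname{Ext}^1(Q,F)$. By Fourier inversion it suffices to treat each $\widehat\Phi(\varphi)$. We have $\widehat\Phi(0)=\Phi(Q)\Phi(F)$.

Fix $S_1\subset F$ and $S_2\subset Q$. The subsheaves of $E_\xi$ inducing $S_1$ and $S_2$ are the splittings of the image of $\xi$ under the surjection $\operatorname{Ext}^1(Q,F)\to\operatorname{Ext}^1(S_2,F/S_1)$. Their contribution to the average is $q^{\langle S_2,F/S_1\rangle}$ if $\varphi$ comes from $\operatorname{Hom}(F/S_1,S_2\otimes\omega)$, and zero otherwise.

A nonzero $\varphi$ is injective, so the condition means that $S_1=0$ and $S_2\supset\varphi(F)\otimes\omega^{-1}$. Therefore $\widehat\Phi(\varphi)=q^*\Phi(C)\Delta_n$, where $C=Q/(\varphi(F)\otimes\omega^{-1})$ has smaller rank than $E$. ∎

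For a measure $M$ on sheaves of class $\alpha=(r,d)$, we can thus write
$$\Phi(M)=\sum_{a+b=r}f_{a,b}\,D_1^aD_2^b.$$
Each $f_{a,b}(x_1,x_2)$ is the expansion in $t$ of a homogeneous rational function of degree $d$, whose poles in the torus lie on $t\in q^{\mathbb Z}$.

**Lemma 3.3.** *Let $a\ge b$, and assume that $f_{a',b'}=0$ for all $a'>a$. Then $f_{b,a}$ is a Laurent polynomial, and*
$$f_{a,b}(x_1,x_2)=q^*\,t^{\kappa b}f_{b,a}(x_2,x_1)\prod_{j=0}^{a-b-1}\zeta(q^jt).\tag{3.3}$$

*Proof.* Let $\tau_1$ be the substitution $x_2\mapsto qx_2$, and let $\tau_2$ be $x_1\mapsto qx_1$. Put $\eta(t)=(1-t)^{-1}\prod_{i=1}^g(1-t/\sigma_i)$. Then $\eta(1/t)\eta(qt)=u\,t^{1-g}\zeta(t)$ for a constant $u\neq0$. It follows that
$$D_1\mapsto\eta(1/t)\zeta(t)^{-1}\tau_1,\qquad D_2\mapsto\eta(t)\tau_2$$
respects the relations, and sends $D_1D_2$ to $u\,t^{1-g}\tau_1\tau_2$. The generators $\Phi(\mathcal L)$ and $\Delta_n$ become
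$$x_1^n\eta(1/t)\tau_1+x_2^n\eta(t)\tau_2\qquad\text{and}\qquad u\,(x_1x_2)^{n+1-g}\tau_1\tau_2.$$
These operators commute with the exchange of $x_1$ and $x_2$. They preserve symmetric Laurent polynomials, because the simple pole at $t=1$ cancels. By Lemma 3.2, the operator $\mathcal D=\sum g_{a',b'}\tau_1^{a'}\tau_2^{b'}$ attached to $\Phi(M)$ has the same two properties. In particular $g_{a',b'}(x_1,x_2)=g_{b',a'}(x_2,x_1)$, so only the terms with $b\le a'\le a$ appear. Explicitly,
$$g_{b,a}=q^*u^bt^{(1-g)b}f_{b,a}\prod_{j=0}^{a-b-1}\eta(q^{-j}t),\qquad g_{a,b}=q^*u^bt^{(1-g)b}f_{a,b}\prod_{j=0}^{a-b-1}\frac{\eta(q^{-j}/t)}{\zeta(q^jt)}.$$
The symmetry now gives (3.3).

Put $h=x_1+x_2$ and $h_{a'}=\tau_1^{a'}\tau_2^{r-a'}(h)$. Write $\prod_{b<a'\le a}(z-h_{a'})=\sum\pi_jz^j$. Then
$$\sum_j\pi_j\,\mathcal D(h^j)=g_{b,a}\prod_{b<a'\le a}(h_b-h_{a'})$$
is a Laurent polynomial. Since $h_b-h_{a'}=(q^{a'}-q^b)(q^{a-a'}x_1-x_2)$, the function $g_{b,a}$ has at most simple poles, located at $t=q^j$ with $0\le j<a-b$. These are exactly the poles of $\prod_j\eta(q^{-j}t)$, and this product has no zeros on $q^{\mathbb Z}$. So $f_{b,a}$ has no poles on $q^{\mathbb Z}$, hence none in the torus. ∎

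**Lemma 3.4.** *Let $c=(c_1,c_2)$ with $c_2>c_1(\kappa)$, let $\lambda=c^+$, and fix $B$. There are an integer $\epsilon$ and a finite set $S$ of compositions $(c'_1,c'_2)$ with $c'_1>\lambda_1$, with the following property. For every $n$, on any finite set of sheaves over $\mathbb F_{q^n}$ whose subsheaves have degree $\le B$, the function $N_c-q^{n\epsilon}N_\lambda$ is a linear combination of the $N_{c'}$, $c'\in S$.*

*Proof.* Let $S$ consist of all $c'$ with $c'_1>\lambda_1$ and $|\deg c'_1|\le|B|+|d|+|\kappa|r$. Neither $S$ nor the exponents below depend on the field, so we take $n=1$. By duality, it suffices to prove that $N_c(M)=q^\epsilon N_\lambda(M)$ for every measure $M$ on such sheaves that kills the $N_{c'}$, $c'\in S$.

Whenever Lemma 3.3 applies, write (3.3) as $f_{a,b}=p\prod_j\zeta(q^jt)$, with $p$ a Laurent polynomial. The exponents of $x_1$ in $f_{a,b}$ and $f_{b,a}$ are at most $B$. The term of $p$ of highest degree in $x_1$ is also that of $f_{a,b}$. Hence all exponents of $x_1$ in $p$ lie in $[d-B-\kappa b,\,B]$.

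By descending induction on $a$, the hypothesis on $M$ now gives $p=0$ for all $a>\operatorname{rk}\lambda_1$. For $a=\operatorname{rk}\lambda_1$, it shows that $p$ has no exponent of $x_1$ above $\deg\lambda_1$. So $f_{a,b}$ and $p$ have the same coefficient at this exponent. The first coefficient is $q^*N_\lambda(M)$. By Lemma 1.1(1), the second is $q^*N_c(M)$. ∎

*Proof of Proposition 3.1.* Choose $U$ meeting the support of $P$. Apply Lemma 3.4 to the subquotients $F_{i+1}/F_{i-1}$, whose subsheaves have bounded degree, and sum over the other steps of the flag. We get a finite set $S$, independent of $n$, such that
$$N_c-q^{n\epsilon}N_{s_ic}\in\operatorname{span}\{N_{c'}:c'\in S\}\quad\text{on }U(\mathbb F_{q^n}).\tag{3.4}$$
By Lemma 1.1, each $c'\in S$ satisfies $c'\triangleright c$ and $c'^+>c^+$.

The complexes involved have finitely many constituents on $U$. For some $n_0$, these are all defined over $\mathbb F_{q^{n_0}}$ and pure of weight zero. Their trace functions are linearly independent for all large multiples $n$ of $n_0$. Indeed, consider a maximal support in a linear relation. On a dense open subset of it, the sheaves with that support are distinct irreducible local systems. By Deligne's theorem [D2], their normalized traces are asymptotically orthonormal.

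Suppose that $P$ occurs in no $L_{c'}$ with $c'\in S$. Let $V,V'$ be its multiplicity spaces in $L_c,L_{s_ic}$. By (3.4), for some integer $\epsilon'$ and all these $n$,
$$\sum_j(-1)^j\operatorname{tr}(Fr^n,V^j)=\pm q^{n\epsilon'/2}\sum_j(-1)^j\operatorname{tr}(Fr^n,V'^j).$$
The spaces $V^j$ and $V'^j$ are pure of weight $j$, so no eigenvalues cancel on either side. Hence $\dim V=\dim V'$. ∎

## 4. Classification of spherical Eisenstein sheaves

**4.1.** From now on $k$ is $\overline{\mathbb F}_q$ or $\mathbb C$. Our main result is the following.

**Theorem 4.1.** *There is a unique bijection $J(\alpha)\to\mathcal P^\alpha$, $\lambda\mapsto P_\lambda$, such that for every composition $c$ of $\alpha$, and over every $U$,*
$$L_c\simeq P_{c^+}\oplus\bigoplus_{\mu>c^+}P_\mu\otimes V_{c,\mu}$$
*for some graded vector spaces $V_{c,\mu}$. If $P_\lambda|_U\ne0$, then $\lambda$ lies in the finite set $J_U$.*

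We first construct the inverse map.

**Proposition 4.2.** *For $P\in\mathcal P^\alpha$, the set $\{c^+:P\text{ occurs in }L_c\}$ has a largest element $\lambda(P)$. The map $P\mapsto\lambda(P)$ is injective. If $c^+=\lambda(P)$, then $P$ has multiplicity one in $L_c$.*

*Proof.* First let $k=\overline{\mathbb F}_q$. Suppose that $P$ occurs in $L_c$. Among the $c'$ of the same length such that $c'^+\ge c^+$ and $P$ occurs in $L_{c'}$, choose one maximal for $\trianglelefteq$, using Lemma 1.1(4). By Proposition 3.1 it is a Jordan type. By Lemma 1.1(4) again, $\lambda=\lambda(P)$ exists, and $P$ occurs in $L_\lambda$.

If $c^+=\lambda$, sort $c$ by successive exchanges $s_i$. Proposition 3.1 shows that $P$ has the same multiplicity in $L_c$ and $L_\lambda$. By Lemma 1.1(3), $P$ occurs in no $L_{c'}$ with $c'\triangleright\lambda$. So Proposition 2.1 gives both injectivity and multiplicity one. In particular $P$ occurs in $L_{w(\lambda)}$, and therefore $\lambda(P)\in J_U$ whenever $P|_U\ne0$.

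Now let $k=\mathbb C$. Fix $U$ and a finite set $T\supset J_U$ of compositions. By [BBD, 6.1.9–6.1.10], finitely many proper maps to a complex variety can be specialized to some $\overline{\mathbb F}_p$ so that the simple constituents of the direct images of the constant sheaves correspond bijectively, with the same multiplicities. Apply this to the maps $p_c$, $c\in T$, over the atlas of $U$. Nothing is lost on the atlas, since $GL_N$ is connected. The specialized maps are those attached to a curve of genus $g$ over $\overline{\mathbb F}_p$.

For a constituent $P$ on $U$, let $\lambda_T(P)$ be the largest $c^+$ such that $c\in T$ and $P$ occurs in $L_c$. Over $\overline{\mathbb F}_p$ this is $\lambda(P)$, because $J_U\subset T$. So over $\mathbb C$ too, $\lambda_T$ is injective with values in $J_U$, and $P$ has multiplicity one in $L_c$ whenever $c\in T$ and $c^+=\lambda_T(P)$. Since $J_U$ does not depend on $T$, neither does $\lambda_T(P)$. As $T$ and $U$ are arbitrary, the proposition follows. ∎

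**4.2.** The cotangent stack of $Coh^\alpha$ classifies pairs $(E,\theta:E\to E\otimes\omega)$. Let $\Lambda$ be the locus where $\theta$ is nilpotent. Let $\Lambda_\lambda\subset\Lambda$ be defined by $[\ker\theta^i/\ker\theta^{i-1}]=\lambda_i$ for all $i$. By [Bo, §2], the closures $\overline\Lambda_\lambda$, for $\lambda\in J(\alpha)$, are the irreducible components of $\Lambda$, and they all have dimension $\dim Coh^\alpha$. (Bozec's parameters are the classes $\lambda_i-\lambda_{i+1}(-\kappa)$, and his argument also covers rank zero.)

We use singular supports and characteristic cycles on smooth charts. For $l$-adic sheaves these are due to [Be, Sai, UYZ, Ba]. We need the following facts.

* The singular support of a complex is the union of those of its perverse constituents.
* For perverse $P$, the cycle $CC(P)$ is effective with support $SS(P)$.
* For $p$ proper with smooth source, $SS(p_*\overline{\mathbb Q}_l)$ consists of covectors killed by $dp^*$ at some point of the fibre.
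* At an isolated characteristic point of a function $f$, the intersection number of $CC$ with the graph of $df$ is minus the total dimension of the vanishing cycles. For the constant perverse sheaf, this number is the Milnor number [D1].

Call a flag *$\theta$-lowered* if $\theta F_i\subset F_{i-1}\otimes\omega$ for all $i$. By Serre duality, this says exactly that $dp_c^*(\theta)=0$ at that flag [L1].

**Proposition 4.3.** *Every $(E,\theta)\in SS(L_c)$ has a $\theta$-lowered flag of type $c$, and lies in some $\Lambda_\mu$ with $\mu\trianglerighteq c$. For $\lambda\in J(\alpha)$, the multiplicity of $\overline\Lambda_\lambda$ in $CC(L_\lambda)$ is one.*

*Proof.* A $\theta$-lowered flag satisfies $F_i\subset\ker\theta^i$, which gives the first statement.

Pull $p_\lambda$ back to a map $p:Y\to V$ over a smooth affine chart of dimension $n$. Choose $(v,\xi)\in\Lambda_\lambda$ that is a smooth point of the reduced cone $\Lambda\subset T^*V$. There is a function $f$ with $df(v)=\xi$ whose differential meets $\Lambda$ only at $v$, locally. To get one, add to any $f$ with $df(v)=\xi$ a general element of a large finite-dimensional subspace of $\mathfrak m_v^2$. Such elements generate the cotangent spaces away from $v$, and $\dim\Lambda=n$, so a dimension count leaves finitely many intersection points.

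Let $\widetilde\Lambda\subset Y\times_VT^*V$ be the zero scheme of $dp^*$. It is proper over $T^*V$. Its fibre over $(v,\xi)$ is one reduced point $y$, because in any family the inclusions $F_i\subset\ker\theta^i$ are equalities for reasons of class. So $\widetilde\Lambda\to T^*V$ is a closed immersion near $(v,\xi)$.

The linearization of the equations of $\widetilde\Lambda$ is $(u,\xi')\mapsto H(u)+dp^*\xi'$, where $H$ is the Hessian of $f\circ p$ at $y$. Since $H$ is symmetric, a vector $u$ annihilating the image satisfies $dp(u)=0$ and $H(u)=0$. Such a vector is tangent to the fibre, hence zero. So $\widetilde\Lambda$ is smooth of dimension $n$ at $y$, and it is locally isomorphic to the reduced variety $\overline\Lambda_\lambda$.

The critical scheme of $f\circ p$ is the intersection of $\widetilde\Lambda$ with the graph of $df$. The Milnor number of $f\circ p$ at $y$ is therefore $(\overline\Lambda_\lambda,df)_v>0$. By proper base change for vanishing cycles, it also equals $(CC(L_\lambda),df)_v$. The multiplicity is thus one. ∎

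*Proof of Theorem 4.1.* Let $\lambda\in J(\alpha)$. By Proposition 4.3, some $P$ occurring in $L_\lambda$ has $\overline\Lambda_\lambda\subset SS(P)$. Put $\mu=\lambda(P)$, so that $\mu\ge\lambda$. Since $P$ occurs in $L_\mu$, Proposition 4.3 gives $\lambda\trianglerighteq\mu$. Hence $\mu=\lambda$, and the map of Proposition 4.2 is bijective.

Let $P_\lambda$ be the preimage of $\lambda$. It is self-dual, because the $L_c$ are. So its single copy in $L_c$, for $c^+=\lambda$, lies in degree zero. The remaining assertions follow from Proposition 4.2. ∎

**Remark 4.4.** In rank two and degree $d$, the Jordan types without torsion entries are $((2,d))$, which gives the constant sheaf, and $((1,a),(1,b))$ with $a+b=d$ and $b-a\le2g-2$. The other $P_\lambda$ occur in Lusztig sheaves whose first step is torsion, so they vanish on vector bundles. The Brill–Noether sheaf of [S3, Remark 5.3] is the case $a=b=0$.

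## 5. Characteristic cycles

**5.1.** By Theorem 4.1, any infinite sum of the $P_\lambda$ is finite on each $U$. So $CC$ is defined on the completed Grothendieck group $\prod_\lambda\mathbb Z[P_\lambda]$.

**Theorem 5.1.** *For every $\lambda\in J(\alpha)$,*
$$CC(P_\lambda)=[\overline\Lambda_\lambda]+\sum_{\mu\triangleright\lambda}n_{\lambda\mu}[\overline\Lambda_\mu],\qquad n_{\lambda\mu}\ge0.$$
*The map $CC:\prod_\lambda\mathbb Z[P_\lambda]\to\prod_\lambda\mathbb Z[\overline\Lambda_\lambda]$ is an isomorphism.*

The order $\triangleleft$ has infinite descending chains, so the second assertion does not follow formally from the first. Write $\lambda\prec\mu$ if $\lambda\ne\mu$ and $\overline\Lambda_\mu\subset SS(P_\lambda)$. Let $\operatorname{tor}(\lambda)$ be the total degree of the torsion entries of $\lambda$.

**Lemma 5.2.** *Suppose that $\lambda\prec\mu$ have the same positive ranks $r_1\ge\dots\ge r_n$, with $n\ge1$. Then $\operatorname{tor}(\lambda)\le\operatorname{tor}(\mu)$. If equality holds, then $\tilde d_i(\lambda)\le\tilde d_i(\mu)$ for $i=1$ and for every $i\le n$ with $r_{i-1}>r_i$.*

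*Proof.* We construct a convenient point of $\Lambda_\mu$. Choose bundles $H_n\subset\dots\subset H_1$ with $[H_j]=\mu_j((1-j)\kappa)$ as follows. To pass from $H_{j+1}$ to $H_j$, add a direct summand if the rank increases, and otherwise enlarge the summand added last. Then $H_i$ is a direct summand of $H_1$ for each $i$ in the statement. The inclusions define a Higgs field $\theta_0$ on $E_0=\bigoplus H_j\otimes\omega^{j-1}$, of type $(\mu_1,\dots,\mu_n)$.

Let $(\nu_a)$ be the partition conjugate to the torsion degrees of $\mu$. Put $T=\bigoplus_a\mathcal O/\mathfrak m_{x_a}^{\nu_a}$, for distinct general points $x_a$. Let $\theta_T$ be multiplication by local parameters, after trivializing $\omega$ near the $x_a$. Choose $u:E_0\to T\otimes\omega$ that is surjective on the image of $\theta_0^{n-1}$. Put $E=E_0\oplus T$ and $\theta=\theta_0+u+\theta_T$.

For $1\le i\le n$, Nakayama's lemma shows that $\theta^i$ maps $\ker\theta_0^i\oplus T$ onto $T\otimes\omega^i$. So $[\ker\theta^i]=[\ker\theta_0^i]$. For $i\ge n$, the image of $\theta^i$ is $\theta_T^{i-n}T$. Hence $(E,\theta)\in\Lambda_\mu$.

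By Theorem 4.1 and Proposition 4.3, $E$ has a $\theta$-lowered flag of type $c$ for every rearrangement $c$ of $\lambda$. Putting the torsion entries first gives $\operatorname{tor}(\lambda)\le\deg T=\operatorname{tor}(\mu)$.

If equality holds, such flags pass through $T$ and induce $\theta_0$-lowered flags $F$ in $E_0$. Arrange the remaining entries in the order $\tilde\lambda_i,\tilde\lambda_1,\dots,\tilde\lambda_{i-1},\tilde\lambda_{i+1},\dots$. Then $F_i\subset\ker\theta_0^i$, and the two have the same rank. So at the generic point of $X$, the subsheaf $F_1$ contains $\theta_0^{i-1}(\ker\theta_0^i)=H_i$, and it has the same rank as $H_i$. Since $H_i$ is saturated, $F_1\subset H_i$.

Finally, $\deg F_1$ and $\deg H_i$ are obtained from $\tilde d_i(\lambda)$ and $\tilde d_i(\mu)$ by subtracting the same number $(g-1)\sum_{j\ne i}\min(r_i,r_j)$. ∎

*Proof of Theorem 5.1.* By Proposition 4.3, $\overline\Lambda_\lambda$ is not contained in $SS(P_\mu)$ for any $\mu>\lambda$. The formula then follows from Theorem 4.1 and Proposition 4.3.

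Consider an infinite descending chain for $\prec$. In rank zero $J(\alpha)$ is finite, so $r>0$. The chain descends for $<$, so its ranks are eventually constant. By Lemma 5.2, $\operatorname{tor}$ is eventually constant as well, and from then on all the $\tilde d_j$ are bounded above. Their sum is fixed, so only finitely many types appear, a contradiction. Thus $\prec$ is well founded.

Each $\mu$ has finitely many predecessors, since they lie in $J_U$ for any $U$ that $\Lambda_\mu$ meets. The equations $y_\mu+\sum_{\lambda\prec\mu}n_{\lambda\mu}y_\lambda=z_\mu$ therefore have a unique integral solution $y$ for every $z$. ∎

**5.2.** The bijection is compatible with semistability of Higgs sheaves.

**Corollary 5.3.** *Let $k=\mathbb C$, $g\ge2$ and $r>0$. The following are equivalent.*

1. *$SS(P_\lambda)$ contains a semistable Higgs sheaf.*
2. *$\Lambda_\lambda$ contains a semistable Higgs sheaf.*
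3. *For every set $I$ of indices of $\lambda$,*
$$\sum_{i\in I}\Big(\tilde d_i-\frac drr_i\Big)\le(g-1)\sum_{i\in I,\,j\notin I}\min(r_i,r_j).$$

*Proof.* Theorem 5.1 gives (2)⇒(1). Rearrange $\lambda$ so that the entries in $I$ come first. By Proposition 4.3, every point of $SS(P_\lambda)$ then has a $\theta$-stable subsheaf of rank $\sum_Ir_i$ and degree $\sum_I\tilde d_i-(g-1)\sum_{i\in I,j\notin I}\min(r_i,r_j)$. This gives (1)⇒(3).

By the main theorem of [Bo, §3], (2) holds if all the canonical subsheaves have slope $\le d/r$. In the notation used there, these correspond to the regions with $|I\cap[1,j]|$ boxes in the column of Jordan blocks of size $j$. Their classes are the ones just computed, so (3)⇒(2). ∎

For $r,d$ coprime, the number of such $P_\lambda$ is therefore the number of components of the stable nilpotent cone. By [S4], this is the constant term $A_{g,r,d}(0)$ of the Kac polynomial of the curve.

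## 6. Bases of the spherical Hall algebra

**6.1.** Let $k=\overline{\mathbb F}_q$. Give the space of all functions on sheaves of class $\alpha$ over $X_0$ the topology of pointwise convergence. Let $\widehat{\mathbf U}[\alpha]$ be the closure in it of the spherical Hall algebra. This is the completion of [S3, §3]. The algebra is generated by the characteristic functions of the line bundles, and of the torsion sheaves, of each degree.

Up to a power of $q^{1/2}$, the function $N_c$ is the product $\mathbf 1_{c_s}\cdots\mathbf 1_{c_1}$ of constant functions. The sheaf $P_\lambda$ is an isotypic component of ${}^pH^0(L_\lambda)$, so it is defined over $\mathbb F_q$. Let $b_\lambda$ be its trace function. Both families $(b_\lambda)$ and $(N_{w(\lambda)})$ are finite on each $U$.

**Theorem 6.1.** *The space $\widehat{\mathbf U}[\alpha]$ is the set of infinite linear combinations of the monomials $N_{w(\lambda)}$, $\lambda\in J(\alpha)$. It is also the set of infinite linear combinations of the $b_\lambda$. If $X_0(\mathbb F_q)\ne\emptyset$, the coefficients are unique in both cases.*

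The last hypothesis is necessary: without a rational point there is no sheaf of class $(0,1)$, although $\mathcal P^{(0,1)}$ has one element.

For uniqueness we need test measures. Their construction uses the shuffle formula of [SV].

**Lemma 6.2.** *For every symmetric Laurent polynomial $F$ in $n$ variables, there is a measure $M_F$ on vector bundles of rank $n$ such that, for all $s$,*
$$\Phi(M_F)=\sum_{|I|=n}F(x_I)\prod_{\substack{i<j\\i,j\in I}}(x_j/x_i)^{g-1}\prod_{\substack{i<j\\i\in I,\,j\notin I}}\zeta(x_j/x_i)\;D_I.$$
*Here $I\subset\{1,\dots,s\}$, and $D_I$ is the product of the $D_i$, $i\in I$, in increasing order.*

*Proof.* Choose a line bundle $\mathcal L_e$ of each degree $e$ on $X_0$. To a Laurent polynomial $R=\sum R_ez_1^{e_1}\cdots z_n^{e_n}$ attach the measure
$$\sum_eR_e\,q^{-\sum_a(a-1)e_a}\,\mathcal L_{e_1}*\dots*\mathcal L_{e_n}.$$
Expand its image under $\Phi$ using (3.2). In the term indexed by $(i_1,\dots,i_n)$, the polynomial $R$ is evaluated at $z_a=q^{-n_a}x_{i_a}$, where $n_a$ counts the earlier occurrences of $i_a$. If $R$ is divisible by $\prod_{a<a'}(z_a-qz_{a'})$, the terms with a repeated index vanish.

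In the remaining terms, a pair $i<j$ in $I$ contributes $\zeta(x_j/x_i)$ if $i$ comes first. Otherwise it contributes
$$q^{g-1}\zeta(x_j/qx_i)=(x_j/x_i)^{2g-2}\zeta(x_i/x_j),$$
by the functional equation of $\zeta$. So the formula of the lemma holds with
$$F=\operatorname{Sym}\Big(R\prod_{a<a'}(z_{a'}/z_a)^{1-g}\zeta(z_{a'}/z_a)\Big).$$

As $R$ varies, $F$ runs through the ideal of all $\partial(R'\Pi)$, where $R'$ is any Laurent polynomial and
$$\Pi=\prod_{a<a'}P_X(z_{a'}/z_a),\qquad\partial f=\operatorname{Sym}\Big(f\Big/\prod_{a<a'}(z_a-z_{a'})\Big).$$
The pairing $\partial(ff')$ is perfect over the ring of symmetric Laurent polynomials. So if this ideal were proper, $\Pi$ would vanish on a whole $\mathfrak S_n$-orbit in $(\mathbb C^*)^n$. But the roots of $P_X$ have modulus less than one, so $\Pi\ne0$ when $|z_1|\le\dots\le|z_n|$. ∎

*Proof of Theorem 6.1.* By Theorem 4.1, $N_c=\sum_{\mu\ge c^+}a_{c\mu}b_\mu$ with $a_{c,c^+}\ne0$. The matrix $(a_{w(\lambda),\mu})$ defines a continuous endomorphism of $\mathbb C^{J(\alpha)}$. It is invertible on each finite set $\{\mu:P_\mu|_U\ne0\}$, so its image is dense. A continuous linear map between products of lines has closed image, so this endomorphism is surjective.

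The two spaces of infinite combinations therefore coincide, and they equal the closed span of all the $N_c$. This span lies in $\widehat{\mathbf U}$, because the functions $\mathbf 1_\beta$ do [S3, proof of Proposition 3.2]. It is a subalgebra. It contains the generators, since the characteristic function of the line bundles of degree $e$ is a convergent combination of the $\mathbf 1_{(1,e-j)}\mathbf 1_{(0,j_1)}\cdots\mathbf 1_{(0,j_n)}$. This proves the first two assertions.

By the same surjectivity, it suffices to prove uniqueness for the monomials. Suppose that $\sum y_\lambda N_{w(\lambda)}=0$ with $y\ne0$. Among the $\lambda$ with $y_\lambda\ne0$, let $\rho$ be the smallest sequence of ranks. Let $e$ be the smallest value of $\operatorname{tor}(\lambda)$ among those with ranks $\rho$. Let $n_1\ge\dots\ge n_m$ be the partition conjugate to $\rho$, and put
$$M=M_{F_1}*\dots*M_{F_m},$$
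where $F_a$ has $n_a$ variables.

By Lemma 6.2, $N_c(M)=0$ unless the rank vector of $c$ is a sum of indicator vectors of sets $I_a$ of sizes $n_a$. The sorted rank vector is then dominated by $\rho$, with equality only if $I_a=\{i:r_i\ge a\}$. In that case, for $c$ of length $n_1$,
$$N_c(M)=q^*\cdot\Big(\text{coefficient of }x^{\tilde d}\text{ in }F\prod_{i<j}Z_{ij}(x_j/x_i)\Big).\tag{6.1}$$
Here the $Z_{ij}$ are power series with constant term one, and $F=\prod_aF_a(q^{t_a}x_{I_a})$ with $t_a=\sum_{a'<a}(n_{a'}-1)$. The factors $(x_j/x_i)^{g-1}$ account for the passage from the degrees of $c$ to $\tilde d$.

These products $F$ span a ring containing the power sums in each group of variables of equal rank. So by linearity, we may take for $F$ any Laurent polynomial symmetric in each such group.

Evaluate the relation on $M*T$, where $T$ is a torsion sheaf of length $e$ supported at a rational point. By (3.1), the types with ranks $>\rho$ contribute zero. So do those with $\operatorname{tor}(\lambda)>e$, as $w(\lambda)$ starts with its torsion entries. Each remaining type splits into a part $\lambda'$ of positive ranks and a partition $\lambda''$ of $e$. It contributes $y_\lambda N_{w(\lambda')}(M)N_{\lambda''}(T)$.

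The functions $T\mapsto N_{\lambda''}(T)$ are linearly independent. Indeed, they correspond to the complete symmetric functions $h_{\lambda''}$ in the classical Hall algebra [M, III.3]. Hence, for each fixed $\lambda''$,
$$\sum_{\lambda'}y_{(\lambda',\lambda'')}N_{w(\lambda')}(M)=0.\tag{6.2}$$

Choose $\lambda''$ for which some coefficient is nonzero. Among the $\lambda'$ with nonzero coefficient, choose $\nu$ minimizing $\|\lambda'\|^2=\sum\tilde d_i^2/r_i$. Take for $F$ the monomial symmetric function with the exponents $\tilde d(\nu)$ in each group.

If $N_{w(\lambda')}(M)\ne0$, then (6.1) shows that an exponent of $F$ has the form
$$\tilde d(w(\lambda'))+\sum_{i<j}n_{ij}(\varepsilon_i-\varepsilon_j),\qquad n_{ij}\ge0,$$
where the $\varepsilon_i$ are the standard basis vectors. The slopes in $w(\lambda')$ decrease, so expanding the square gives $\|\nu\|^2\ge\|\lambda'\|^2$. Equality holds only if all $n_{ij}=0$, that is, if $\lambda'=\nu$. Moreover $N_{w(\nu)}(M)\neq0$. So (6.2) has exactly one nonzero term, a contradiction. ∎
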